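# Tight Products for Checking Language Inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much time is needed to decide $L_1\subseteq L_2$ when both languages are given by nondeterministic visibly pushdown automata. If the automaton for $L_2$ has $n$ states, the standard complete abstraction replaces each word by one of the $2^{n^2}$ relations on those states. Determinization and antichain algorithms compose these relations in pairs, at a worst-case cost of about $4^{n^2}$. We show that only $2^{n^2+o(n^2)}$ compositions are ever needed and that they can be listed in advance. This yields an inclusion algorithm running in time $2^{n^2+o(n^2)}$, up to a polynomial in the input size. The algorithm is optimal under the Strong Exponential Time Hypothesis, and time $2^{\Omega(n^2)}$ is necessary unconditionally. Along the way we prove that, under the same hypothesis, the bound $2^n$ for inclusion in a nondeterministic finite automaton is optimal.

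## 1 Introduction

Ganty, Ranzato and Valero [GRV21] explain the antichain algorithms for language inclusion [DDHR06] as complete abstract interpretations. To check $L_1\subseteq L_2$, one evaluates a fixpoint definition of $L_1$ while remembering only the effect of each word on an automaton for $L_2$. Their two antichain algorithms record this effect as a *set* of states and as a *relation* on states, respectively. For an automaton with $n$ states there are $2^n$ sets and $2^{n^2}$ relations.

Their framework accepts many other abstractions, so it is natural to ask how fast inclusion can be checked by any method. We answer this question for regular and for visibly pushdown languages. The latter, introduced by Alur and Madhusudan [AM04], are a standard model of recursive programs and structured documents. Their inclusion problem is EXPTIME-complete, and algorithms for it rely on the relational abstraction [BDG13, FKL15, DGH23].

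The expensive step in these algorithms is concatenation, where every relation found for one factor is composed with every relation found for the other. Keeping only the minimal relations does not help in the worst case. We go in the opposite direction and enlarge the two factors for as long as their product stays the same. When neither can be enlarged further, we call the product *tight*. Tight products are the maximal triangle-free subgraphs of a complete tripartite graph, and a method of Balogh and Petříčková [BP14] shows that there are scarcely more of them than there are relations.

Let $n$ be the number of states of the automaton for $L_2$, and ignore factors polynomial in the input size. We prove the following.

1. Inclusion between visibly pushdown automata is decidable in time $2^{n^2+o(n^2)}$ (Theorem 4.4).
2. Unless the Strong Exponential Time Hypothesis (SETH) fails, it is not decidable in time $2^{(1-\varepsilon)n^2}$ for any $\varepsilon>0$. This holds already for universality over a fixed input alphabet (Theorem 5.5).
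3. Without any hypothesis, it requires time $2^{\Omega(n^2)}$ (Theorem 5.6).
4. Unless SETH fails, universality of finite automata over a fixed alphabet is not decidable in time $2^{(1-\varepsilon)n}$ for any $\varepsilon>0$ (Theorem 5.3).

Under SETH, the cost of both inclusion problems is therefore the number of abstract values of a word, up to lower-order terms in the exponent. To our knowledge, the best previous upper bound in (1) was $4^{n^2+o(n^2)}$. The best previous lower bound in (4) had exponent $n/2$ [BMO23].

*Structure of the Article.* Section 2 fixes notation and states the published results that we use. Section 3 counts and lists tight products. Section 4 turns them into an inclusion algorithm and compares it with earlier ones. Section 5 proves the lower bounds, and Section 6 lists open questions.

## 2 Background

### 2.1 Relations and Graphs

The composition of $R,S\subseteq Q\times Q$ is
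$$R\circ S\triangleq\{(p,r)\mid \exists q,\ (p,q)\in R,\ (q,r)\in S\}.$$
For a family $\mathcal U$ of relations on $Q$, we write ${\uparrow}\mathcal U$ for the family of all relations that contain a member of $\mathcal U$.

Graphs are finite and simple. A subgraph of a fixed graph is identified with its edge set, and "maximal" always refers to inclusion. We need two facts about triangle-free graphs. The first is a standard consequence of Szemerédi's regularity lemma, called the triangle-free lemma in [FZ22].

**Theorem 2.1.** *For every $\varepsilon>0$ there is a $K$ with the following property. For every triangle-free graph $G$ on $m$ vertices there are a triangle-free graph $H$ on $K$ vertices and a map from the vertices of $G$ to those of $H$ that sends all but at most $\varepsilon m^2$ edges of $G$ to edges of $H$.*

**Theorem 2.2 (Hujter and Tuza [HT93]).** *A triangle-free graph on $m$ vertices has at most $2^{m/2}$ maximal independent sets.*

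### 2.2 Languages

We abbreviate nondeterministic finite automaton to FA. A *visibly pushdown automaton* (VPA) reads words over an alphabet that is partitioned into *calls*, *returns* and *internal letters*. It has a finite set $Q$ of states, initial and final states $I,F\subseteq Q$, a finite stack alphabet, and nondeterministic transitions of three kinds:

- $p\xrightarrow{a}q$ reads an internal letter $a$ and leaves the stack unchanged;
- $p\xrightarrow{c,\gamma}q$ reads a call $c$ and pushes $\gamma$;
- $p\xrightarrow{r,\gamma}q$ reads a return $r$ and pops $\gamma$. The special value $\gamma=\bot$ instead requires the stack to be empty and leaves it empty.

The language $\mathcal L(\mathcal B)$ of a VPA $\mathcal B$ consists of the words that lead from an initial state with empty stack to a final state with any stack. These languages are closed under complement [AM04]. An automaton is *universal* if it accepts every word.

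The calls and returns of a word are matched like brackets, and unmatched ones are *pending*. A word with no pending call and no pending return is *well matched*.

### 2.3 Complexity

Algorithms are deterministic and run on a random access machine with logarithmic cost. The notation $O^*(\cdot)$ hides a factor polynomial in the input size.

SETH [IP01] states that for every $\varepsilon>0$ there is a $k$ such that satisfiability of $k$-CNF formulas with $N$ variables is not decidable in time $O^*(2^{(1-\varepsilon)N})$.

**Theorem 2.3 (Sparsification [IPZ01]).** *For all $k$ and $\eta>0$ there is a $C$ such that a $k$-CNF formula with $N$ variables can be rewritten, in time $O^*(2^{\eta N})$, as a disjunction of at most $2^{\eta N}$ $k$-CNF formulas on the same variables, each with at most $CN$ clauses.*

An *auxiliary pushdown machine* has a two-way read-only input, a work tape, and a stack that does not count towards its space.

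**Theorem 2.4 (Cook [Coo71]).** *Every language decidable in time $2^{O(\ell)}$ on inputs of length $\ell$ is accepted by an auxiliary pushdown machine with $O(\ell)$ cells of work tape.*

## 3 Tight Products of Relations

Fix a set $Q$ of $n\geq1$ elements. Let $K_{n,n,n}$ be the complete tripartite graph whose parts are three copies of $Q$, and write $q_i$ for the copy of $q$ in part $i$. Three relations $R,S,T$ on $Q$ define the subgraph
$$G(R,S,T)\triangleq\{p_1q_2\mid (p,q)\in R\}\ \cup\ \{q_2r_3\mid (q,r)\in S\}\ \cup\ \{p_1r_3\mid (p,r)\notin T\}.$$
Every subgraph arises from exactly one triple, and
$$G(R,S,T)\text{ is triangle-free}\iff R\circ S\subseteq T. \tag{1}$$

**Definition 3.1 (Tight Triple).** A triple $(R,S,T)$ is *tight* if $G(R,S,T)$ is a maximal triangle-free subgraph of $K_{n,n,n}$. The number of tight triples is denoted by $t_n$.

Thus a triple is tight when $T=R\circ S$ and adding a pair to $R$ or to $S$ would enlarge the product.

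**Example 3.2.** Suppose that the rows $\{q\mid(p,q)\in R\}$ of $R$ are pairwise incomparable, and let $S=\{(q,p)\mid (p,q)\notin R\}$. Then $R\circ S=\{(p,p')\mid p\neq p'\}$. Adding a pair to either factor puts some $(p,p)$ into the product, so $(R,S,R\circ S)$ is tight. ◊

**Lemma 3.3.** *For all relations $R,S$ there are $R'\supseteq R$ and $S'\supseteq S$ such that $(R',S',R\circ S)$ is tight.*

*Proof.* Extend the triangle-free graph $G(R,S,R\circ S)$ to a maximal one, $G(R',S',T')$. Then $R\subseteq R'$, $S\subseteq S'$ and $T'\subseteq R\circ S$. By (1), we also have $R\circ S\subseteq R'\circ S'\subseteq T'$. □

### 3.1 Counting Tight Triples

Balogh and Petříčková [BP14] proved that there are $2^{m^2/8+o(m^2)}$ maximal triangle-free graphs on $m$ labelled vertices. The next proof adapts their argument, including its auxiliary graph, to the host graph $K_{n,n,n}$.

**Theorem 3.4.** $2^{n^2}\le t_n\le 2^{n^2+o(n^2)}$.

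*Proof.* Applying Lemma 3.3 with $S$ the identity shows that every relation is the third component of a tight triple. This gives the lower bound.

For the upper bound, fix $0<\varepsilon<1/6$ and take $K$ from Theorem 2.1. Given a maximal triangle-free subgraph $G$ of $K_{n,n,n}$, choose a graph $H$ and a vertex map as in that theorem. Let $P$ be the set of all edges of $K_{n,n,n}$ that are mapped to edges of $H$, and let $D=G\setminus P$. Both $P$ and $D$ are triangle-free, and $|D|\le 9\varepsilon n^2$.

There are at most $K^{3n}2^{K^2}$ possibilities for $P$. As $K_{n,n,n}$ has $3n^2$ edges, there are at most $2^{3h(3\varepsilon)n^2}$ possibilities for $D$, where $h$ is the binary entropy function. We claim that each pair $(P,D)$ comes from at most $2^{n^2}$ graphs $G$.

Define a graph $\Lambda$ as follows. Its vertices are the edges $e\in P$ for which $D\cup\{e\}$ is triangle-free. Two vertices are adjacent if they form a triangle together with an edge of $D$. This graph has three properties.

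(a) *It has at most $2n^2$ vertices.* Identify $Q$ with $\mathbb Z/n\mathbb Z$. The $n^2$ triangles $\{p_1,q_2,(p+q)_3\}$ partition the edges of $K_{n,n,n}$, and $P$ contains at most two edges of each.

(b) *It is triangle-free.* Three pairwise adjacent vertices of $\Lambda$ are three pairwise intersecting edges of $P$. They do not form a triangle, so they form a star $vx,vy,vz$. Adjacency then gives $xy,yz,xz\in D$, which is impossible.

(c) *The set $G\cap P$ is a maximal independent set of $\Lambda$.* Let $J\subseteq P$. A triangle in $D\cup J$ has either one or two edges in $J$. Hence $D\cup J$ is triangle-free if and only if $J$ is an independent set of vertices of $\Lambda$. Since $G=D\cup(G\cap P)$ is maximal triangle-free, (c) follows.

By (a), (b), (c) and Theorem 2.2, there are at most $2^{n^2}$ possibilities for $G\cap P$. This proves the claim, and therefore
$$\log_2 t_n\le (1+3h(3\varepsilon))\,n^2+3n\log_2K+K^2 .$$
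Since $h(3\varepsilon)\to0$ as $\varepsilon\to0$, the theorem follows. □

### 3.2 Listing Tight Triples

The regularity lemma is needed only for the analysis. The triples themselves can be produced by the incremental method of Lawler, Lenstra and Rinnooy Kan [LLR80].

**Lemma 3.5.** *The tight triples can be listed in time $n^{O(1)}\,2^n\,t_n$.*

*Proof.* Enumerate the edges of $K_{n,n,n}$ as $e_1,\dots,e_{3n^2}$. Let $\mathcal M_j$ be the family of maximal triangle-free subsets of $E_j=\{e_1,\dots,e_j\}$, so that $\mathcal M_0=\{\varnothing\}$. Every $M\in\mathcal M_j$ extends to a maximal triangle-free subgraph, whose intersection with $E_j$ is again $M$. Hence $|\mathcal M_j|\le t_n$.

For $M\in\mathcal M_{j-1}$, the graph $M\cup\{e_j\}$ has at most $n$ triangles, all containing $e_j$. The *candidates* of $M$ are $M$ itself and the sets obtained from $M\cup\{e_j\}$ by deleting, from each triangle, one edge other than $e_j$. There are at most $2^n+1$ candidates, and all are triangle-free.

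Every $M'\in\mathcal M_j$ is a candidate of some $M$. Indeed, if $e_j\notin M'$ then $M'\in\mathcal M_{j-1}$. Otherwise, extend $M'\setminus\{e_j\}$ to some $M\in\mathcal M_{j-1}$. Each triangle of $M\cup\{e_j\}$ has an edge outside $M'$. Deleting one such edge per triangle gives a candidate that contains $M'$, and by maximality it equals $M'$.

We can thus compute $\mathcal M_j$ from $\mathcal M_{j-1}$ by generating all candidates, keeping those that are maximal in $E_j$, and removing duplicates by sorting. The required list is $\mathcal M_{3n^2}$. □

## 4 An Algorithm for Visibly Pushdown Inclusion

### 4.1 Words as Relations

For a VPA $\mathcal B$ and a word $w$, let $\operatorname{ctx}_{\mathcal B}(w)$ be the set of pairs $(p,q)$ such that $w$ leads from $p$ with empty stack to $q$ with some stack. If all letters are internal, this is the map used in [GRV21, Section 7]. Clearly,
$$w\notin\mathcal L(\mathcal B)\iff \operatorname{ctx}_{\mathcal B}(w)\subseteq T_{\mathrm{rej}},\qquad\text{where } T_{\mathrm{rej}}\triangleq(Q\times Q)\setminus(I\times F). \tag{2}$$

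For a call $c$ and a return $r$, define
$$\operatorname{wrap}^{\mathcal B}_{c,r}(R)\triangleq\{(p,q)\mid \exists (p',q')\in R,\ \exists\gamma,\ \ p\xrightarrow{c,\gamma}p'\text{ and }q'\xrightarrow{r,\gamma}q\}.$$
This map preserves unions, and in particular it is monotonic.

**Lemma 4.1.**

(a) *If $u$ has no pending call or $v$ has no pending return, then $\operatorname{ctx}_{\mathcal B}(uv)=\operatorname{ctx}_{\mathcal B}(u)\circ\operatorname{ctx}_{\mathcal B}(v)$.*

(b) *If $w$ is well matched, then $\operatorname{ctx}_{\mathcal B}(cwr)=\operatorname{wrap}^{\mathcal B}_{c,r}(\operatorname{ctx}_{\mathcal B}(w))$.*

*Proof.* If $u$ has no pending call, the stack is empty after reading $u$. If $v$ has no pending return, a run on $v$ pops only symbols that it has pushed itself, so its initial stack is irrelevant. This proves (a). A run on a well-matched word neither inspects nor changes its initial stack, so $r$ pops the symbol pushed by $c$. This proves (b). □

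### 4.2 Languages as Grammars

A *nested grammar* is a context-free grammar $\mathcal G$, with start variable $X_0$, whose productions have the following forms. Here $\mathcal L(Y)$ is the language generated by the variable $Y$.

- $X\to w$, where $w$ is a letter or the empty word;
- $X\to Y$;
- $X\to cYr$, where $c$ is a call, $r$ is a return, and all words of $\mathcal L(Y)$ are well matched;
- $X\to YZ$, where no word of $\mathcal L(Y)$ has a pending call, or no word of $\mathcal L(Z)$ has a pending return.

The following translation is standard.

**Lemma 4.2.** *A nested grammar for the language of a VPA $\mathcal A$ can be computed in polynomial time.*

*Proof.* With $a,c,r$ ranging over internal letters, calls and returns, consider the nested grammar
$$W\to\epsilon\mid a\mid WW\mid cWr,\qquad U\to W\mid r\mid UU,\qquad V\to W\mid c\mid VV,\qquad O\to UV.$$
Its variables generate, in this order, the well-matched words, the words without pending calls, the words without pending returns, and all words.

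Replace each variable $X$ by variables $X_{pq}$, where $p,q$ range over the states of $\mathcal A$, and replace the productions as follows:

- $X\to w$ gives $X_{pq}\to w$ for $(p,q)\in\operatorname{ctx}_{\mathcal A}(w)$;
- $X\to Y$ gives $X_{pq}\to Y_{pq}$;
- $X\to cYr$ gives $X_{pq}\to cY_{p'q'}r$ for $(p,q)\in\operatorname{wrap}^{\mathcal A}_{c,r}(\{(p',q')\})$;
- $X\to YZ$ gives $X_{pq}\to Y_{ps}Z_{sq}$ for every state $s$.

By Lemma 4.1 and induction on derivations, $X_{pq}$ generates the words $w\in\mathcal L(X)$ with $(p,q)\in\operatorname{ctx}_{\mathcal A}(w)$. It remains to add $X_0\to O_{pq}$ for $p$ initial and $q$ final. □

### 4.3 Computing the Abstraction with Tight Products

Fix a nested grammar $\mathcal G$ and a VPA $\mathcal B$ with state set $Q$ of size $n$. We abstract a language $L$ by
$$\alpha(L)\triangleq{\uparrow}\{\operatorname{ctx}_{\mathcal B}(w)\mid w\in L\}.$$
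The minimal elements of $\alpha(L)$ form the usual antichain, but we store the whole upward-closed family. By (2),
$$\mathcal L(\mathcal G)\subseteq\mathcal L(\mathcal B)\iff T_{\mathrm{rej}}\notin\alpha(\mathcal L(X_0)). \tag{3}$$

Introduce a propositional atom $[X,T]$ for every variable $X$ and every relation $T$ on $Q$. Let $\operatorname{Horn}(\mathcal G,\mathcal B)$ consist of the following clauses:
$$
\begin{array}{lll}
\text{(H1)}& [X,T]\Rightarrow[X,T\cup\{e\}] & \text{for all } X,\ T \text{ and } e\in Q\times Q;\\[2pt]
\text{(H2)}& [X,\operatorname{ctx}_{\mathcal B}(w)] & \text{for } X\to w;\\[2pt]
\text{(H3)}& [Y,T]\Rightarrow[X,T] & \text{for } X\to Y \text{ and all } T;\\[2pt]
\text{(H4)}& [Y,T]\Rightarrow[X,\operatorname{wrap}^{\mathcal B}_{c,r}(T)] & \text{for } X\to cYr \text{ and all } T;\\[2pt]
\text{(H5)}& [Y,R]\wedge[Z,S]\Rightarrow[X,T] & \text{for } X\to YZ \text{ and all tight } (R,S,T).
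\end{array}
$$
Restricting (H5) to tight triples loses no precision.

**Lemma 4.3.** *The atom $[X,T]$ is derivable from $\operatorname{Horn}(\mathcal G,\mathcal B)$ if and only if $T\in\alpha(\mathcal L(X))$.*

*Proof.* For the forward direction, interpret $[X,T]$ as the statement $T\in\alpha(\mathcal L(X))$. We check that all clauses are true. This is immediate for (H1), (H2) and (H3). For (H4) it follows from Lemma 4.1(b) and monotonicity. For (H5), take $u\in\mathcal L(Y)$ and $v\in\mathcal L(Z)$ with $\operatorname{ctx}_{\mathcal B}(u)\subseteq R$ and $\operatorname{ctx}_{\mathcal B}(v)\subseteq S$. Then $uv\in\mathcal L(X)$, and
$$
\begin{aligned}
\operatorname{ctx}_{\mathcal B}(uv)&=\operatorname{ctx}_{\mathcal B}(u)\circ\operatorname{ctx}_{\mathcal B}(v) &&\text{[by Lemma 4.1(a)]}\\
&\subseteq R\circ S&&\text{[by monotonicity of }\circ\text{]}\\
&\subseteq T&&\text{[by (1)].}
\end{aligned}
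$$

For the converse, by (H1) it suffices to derive $[X,\operatorname{ctx}_{\mathcal B}(w)]$ for every $w\in\mathcal L(X)$. We use induction on a derivation tree of $w$. The first three kinds of production are handled by (H2), by (H3), and by (H4) together with Lemma 4.1(b).

Suppose that the root production is $X\to YZ$ and splits $w$ as $uv$. Put $R=\operatorname{ctx}_{\mathcal B}(u)$ and $S=\operatorname{ctx}_{\mathcal B}(v)$. By induction, $[Y,R]$ and $[Z,S]$ are derivable. Lemma 3.3 gives a tight triple $(R',S',R\circ S)$ with $R\subseteq R'$ and $S\subseteq S'$. Clauses (H1) derive $[Y,R']$ and $[Z,S']$, and then (H5) derives $[X,R\circ S]$. By Lemma 4.1(a), this is the required atom. □

We obtain the following algorithm, where $\mathtt T$ stands for tight.

> **VPAIncT: Inclusion check using tight products**
>
> **Data:** a nested grammar $\mathcal G$ and a VPA $\mathcal B$.
>
> 1. List the tight triples on the states of $\mathcal B$.
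> 2. Build $\operatorname{Horn}(\mathcal G,\mathcal B)$.
> 3. Compute the derivable atoms by unit propagation.
> 4. **If** $[X_0,T_{\mathrm{rej}}]$ is derivable **then return** *false*, **else return** *true*.

**Theorem 4.4.** *Algorithm* VPAIncT *decides $\mathcal L(\mathcal G)\subseteq\mathcal L(\mathcal B)$ in time $O^*(2^{n^2+o(n^2)})$, where $n$ is the number of states of $\mathcal B$. The same bound holds for deciding $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$ for a VPA $\mathcal A$. In particular, it holds for universality and equivalence of VPAs with at most $n$ states.*

*Proof.* Correctness follows from (3) and Lemma 4.3. Line 1 takes time $O^*(2^nt_n)$ by Lemma 3.5. Each variable contributes $n^2\,2^{n^2}$ clauses, and each production contributes at most $t_n$. Every clause has at most three atoms and is computable in polynomial time. Unit propagation takes a number of steps linear in the number of atom occurrences [DG84], and each step handles numbers of polynomially many bits. The total time is $O^*(2^nt_n)$, and Theorem 3.4 gives the stated bound. The claims about $\mathcal A$ follow from Lemma 4.2. □

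### 4.4 Relationship to Determinization and Antichains

The deterministic automaton of [AM04] keeps one relation in its state and another on top of its stack, so its table of return transitions has at least $4^{n^2}$ entries. The algorithms of [BDG13, FKL15, DGH23] avoid building this automaton, but they still combine pairs of previously found values. So does the algorithm CFGIncS of [GRV21], which uses the same abstraction for the inclusion of context-free languages in regular ones. Passing to antichains does not reduce the worst-case number of pairs.

**Example 4.5.** Take the states $\{1,\dots,s\}\cup\{o\}$, an internal letter $\#$ whose only transition is $o\to o$, one return $r$, and calls $c_{pq}$ for $1\le p,q\le s$. Every state loops on every call and on $r$ using a dummy stack symbol. Add the transitions $p\xrightarrow{c_{pq},\,q}o$ and $o\xrightarrow{r,\,q}q$.

If $(o,o)\in R$, then wrapping in $c_{pq}$ and $r$ turns $R$ into $R\cup\{(p,q)\}$. A nested grammar of polynomial size has a variable $Y$ that, starting from $\#$, goes through the pairs in order and adds exactly $\lfloor s^2/2\rfloor$ of them. The antichain of $Y$ has $\binom{s^2}{\lfloor s^2/2\rfloor}$ elements. For the production $X\to YY$, pairwise composition then computes $4^{n^2-o(n^2)}$ products, whereas (H5) has $t_n$ instances. ◊

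## 5 Optimality

### 5.1 Inclusion in Regular Languages

As in the classical hardness proof of Meyer and Stockmeyer [MS72], we build an automaton that accepts every word except the correct certificates. A certificate repeats a truth assignment once per clause.

To detect an arbitrary difference between consecutive copies, one would use two chains of $N$ states, one for each direction of change. We use a single chain, which detects changes from $1$ to $0$, and we fix the number of ones. This is the principle behind constant-weight codes for asymmetric channels [Fre62]. All remaining checks must fit into $o(N)$ states, which the next lemma makes possible.

**Lemma 5.1.** *Fix an alphabet $\Sigma$, a disjoint two-letter alphabet $\Delta$, and a number $t$. Given complete deterministic automata $\mathcal D_1,\dots,\mathcal D_t$ over $\Sigma$ with at most $M\geq2$ states each, one can build in polynomial time an FA $\mathcal E$ over $\Sigma\cup\Delta$ with $O(\sqrt M\log M)$ states and the following property. Erasing the letters of $\Delta$ from the words rejected by $\mathcal E$ gives exactly $\bigcap_i\mathcal L(\mathcal D_i)$.*

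*Proof.* Put $g=\lceil\frac12\log_2M\rceil$ and encode the states of each $\mathcal D_i$ by distinct words in $\Delta^{2g}$.

We use the folklore fact that every $Z\subseteq\Delta^{2g}$ is accepted by an FA with $O(2^g)$ states. This FA stores the first half $u$ of its input, replaces $u$ nondeterministically by some $v$ with $uv\in Z$, and then consumes $v$ letter by letter. The $\epsilon$-transitions can be removed without adding states.

A *record* is a word $u_0a_1u_1\cdots a_\ell u_\ell$ such that $a_1\cdots a_\ell\in\bigcap_i\mathcal L(\mathcal D_i)$ and each $u_j\in\Delta^{2gt}$ lists the codes of the $t$ states reached on $a_1\cdots a_j$. It suffices to accept exactly the words that are not records. Write $\Omega=\Sigma\cup\Delta$, and let $\mathcal E$ accept the union of the following languages.

(a) The words that are not in $\Delta^{2gt}(\Sigma\Delta^{2gt})^*$, or that do not begin with the codes of the initial states.

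(b) For each $i$, the language $\Omega^*Z\Delta^{2g(t-i)}$, where $Z$ consists of the words in $\Delta^{2g}$ that do not encode a final state of $\mathcal D_i$.

(c) For each $i$, $a\in\Sigma$, $1\le b\le2g$ and $\beta\in\Delta$, the language
$$\Omega^*\,Z\,\Delta^{2g(t-i)}\,a\,\Delta^{2g(i-1)+b-1}\,\beta\,\Omega^*,$$
where $Z$ consists of the codes of those states of $\mathcal D_i$ whose $a$-successor has a code with $b$-th letter different from $\beta$.

No record belongs to any of these languages. Conversely, a word outside (a) has the right shape and the right $u_0$. If it is also outside (c), then every $u_j$ is correct, by induction on $j$. If it is moreover outside (b), it is a record.

There are $O(g)$ languages in the list, each accepted with $O(2^g+g)$ states. □

**Lemma 5.2.** *Fix $k$ and $C$. Given a $k$-CNF formula $\varphi$ with $N$ variables and at most $CN$ clauses, and a number $d\le N$, one can build in polynomial time an FA over seven letters with $N+O(N^{3/4}\log N)$ states that rejects some word if and only if $\varphi$ has a satisfying assignment with exactly $d$ ones.*

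*Proof.* We may assume that $\varphi$ has $m\geq1$ clauses and, repeating literals if necessary, that each clause has exactly $k$ literals. Let $\Sigma=\{\star,0,1,\bar0,\bar1\}$. The last four letters are *bits*, and $\bar0,\bar1$ are *marked* bits with values $0,1$.

A *round* is a word $\star^i x$, where $1\le i\le k$ and $x$ consists of $N$ bits, exactly one of which is marked. Put $p=\lceil\sqrt N\rceil$. We use four deterministic automata.

- $\mathcal D_1$ checks that the input is a sequence of rounds. It has $O(N)$ states.
- $\mathcal D_2$ checks that every maximal block of bits has exactly $d$ bits of value $1$. It has $O(N)$ states.
- On a sequence of rounds, $\mathcal D_3$ checks that there are exactly $m$ of them, and it makes two checks on each. If the $j$-th round is $\star^i x$ and the $i$-th literal of clause $j$ is on variable $v$, then the marked bit of $x$ must have the value that makes this literal true, and its position in $x$ must be congruent to $v$ modulo $p$. The automaton stores $j$, $i$, the current position modulo $p$, and whether the last letter was a bit. It has $O(N^{3/2})$ states.
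- $\mathcal D_4$ is the same as $\mathcal D_3$, with modulus $p+1$.

The moduli are coprime and $p(p+1)\ge N$. Hence, in a word accepted by all four automata, the marked position is $v$ itself. The assignment $x^{(j)}$ written in round $j$ therefore satisfies clause $j$ and has $d$ ones. Apply Lemma 5.1 to obtain $\mathcal E$, with $O(N^{3/4}\log N)$ states.

Next, let $\mathcal C$ have states $s_0,\dots,s_{N+1}$, with $s_0$ initial and $s_{N+1}$ final. These two states loop on all letters, and every state loops on the letters that are not bits. In addition, $\mathcal C$ moves from $s_0$ to $s_1$ on a bit of value $1$, from $s_i$ to $s_{i+1}$ on any bit for $1\le i<N$, and from $s_N$ to $s_{N+1}$ on a bit of value $0$. It accepts exactly when some bit of value $1$ is followed, $N$ bits later, by a bit of value $0$.

The required FA is the disjoint union of $\mathcal C$ and $\mathcal E$. If both reject a word, then $x^{(1)}\le\dots\le x^{(m)}$ componentwise. These assignments all have $d$ ones, so they are equal, and their common value satisfies $\varphi$.

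Conversely, given a satisfying assignment with $d$ ones, write it in each of $m$ rounds. In round $j$, select a true literal of clause $j$ and mark its variable. All four automata accept this word, and its record is rejected by both $\mathcal E$ and $\mathcal C$. □

**Theorem 5.3.** *Assume SETH. For no $\varepsilon>0$ is universality of $n$-state FAs over a seven-letter alphabet decidable in time $O^*(2^{(1-\varepsilon)n})$.*

*Proof.* Suppose that such an algorithm exists, with $\varepsilon<1$, and fix any $k$. Apply Theorem 2.3 with $\eta=\varepsilon/4$ to a given $k$-CNF formula. For each resulting formula and each $d\in\{0,\dots,N\}$, test the automaton of Lemma 5.2 for universality. This decides satisfiability in time
$$O^*\big(2^{\varepsilon N/4}\cdot2^{(1-\varepsilon)(N+o(N))}\big)\le O^*\big(2^{(1-\varepsilon/2)N}\big).$$
As $\varepsilon$ does not depend on $k$, this contradicts SETH. □

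The subset construction decides inclusion of an FA in an $n$-state FA in time $O^*(2^n)$, so the bound is tight.

### 5.2 Inclusion in Visibly Pushdown Languages

A VPA can represent one state of an FA by two states of its own: the one before a call and the one after the matching return.

**Lemma 5.4.** *Fix an alphabet $\Omega$. From an FA $\mathcal F$ over $\Omega$ with $m$ states, one can build in polynomial time a VPA with $\sqrt m+O(1)$ states and $|\Omega|+2$ input letters that is universal if and only if $\mathcal F$ is.*

*Proof.* Adding one state, assume that $\mathcal F$ has a single initial state. Adding isolated states, assume that its state set is $\{1,\dots,s\}^2$, where $s=\lceil\sqrt{m+1}\rceil$. Let $(p_0,q_0)$ be the initial state.

Define a VPA $\mathcal B$ with states $\{1,\dots,s\}$, initial state $p_0$ and final state $q_0$. Its calls are the letters of $\Omega$, and it has one internal letter $\#$ and one return $r$. Its transitions are:

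- $p\xrightarrow{a,(q,q')}p'$ for every transition $(p,q)\xrightarrow{a}(p',q')$ of $\mathcal F$;
- $p\xrightarrow{\#}q$ for every final state $(p,q)$ of $\mathcal F$;
- $q'\xrightarrow{r,(q,q')}q$ for all $q,q'$.

Write the states of an accepting run on $a_1\cdots a_\ell\#r^\ell$ as $p_0,\dots,p_\ell,q_\ell,\dots,q_0$. The return matching $a_j$ leads from $q_j$ to $q_{j-1}$, so $a_j$ must have pushed $(q_{j-1},q_j)$. Hence such a run exists exactly when $(p_0,q_0),\dots,(p_\ell,q_\ell)$ is an accepting run of $\mathcal F$ on $a_1\cdots a_\ell$.

Finally, take the disjoint union of $\mathcal B$ with a fixed VPA for the complement of the visibly pushdown language $\{w\#r^{|w|}\mid w\in\Omega^*\}$. □

**Theorem 5.5.** *Assume SETH. For no $\varepsilon>0$ is universality of $n$-state VPAs over a nine-letter input alphabet decidable in time $O^*(2^{(1-\varepsilon)n^2})$. The same holds for inclusion and equivalence.*

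*Proof.* The VPA of Lemma 5.4 has $n^2=m+O(\sqrt m)$, so such an algorithm would contradict Theorem 5.3. Universality is a special case of both inclusion and equivalence. □

### 5.3 An Unconditional Bound

The order of the exponent in Theorem 4.4 is optimal even if SETH fails.

**Theorem 5.6.** *There is a $\delta>0$ such that no algorithm decides $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$ for VPAs in time $O^*(2^{\delta n^2})$, where $n$ is the number of states of $\mathcal B$.*

*Proof.* Turing machines simulate random access machines with polynomial overhead. By the time hierarchy theorem, there is thus a language $L$ that is decidable in time $2^{O(\ell)}$ but not in time $O(2^\ell)$ on a random access machine. Take an auxiliary pushdown machine for $L$ from Theorem 2.4. For an input $x$ of length $\ell$, represent its work tape by an $s\times s$ array of bits, initially zero, with $s^2=O(\ell)$.

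An *operation* $(i,j,b,b')$ asserts that cell $(i,j)$ holds $b$ and overwrites it with $b'$. Keeping both head positions in the finite control and guessing the bits read, we obtain in polynomial time a pushdown automaton over the alphabet of operations. We have $x\in L$ if and only if it accepts a sequence that is executable from the zero array.

A *step* is the letter $\#$ followed by one letter $(i,j,b,b')$ for each cell, in a fixed order. Substitute for each operation all the steps that agree with it on its cell and have $b=b'$ on every other cell. Then prefix one step in which all bits are zero. The substituted languages have FAs of polynomial size, so the resulting language has a grammar $\mathcal G_x$ in Chomsky normal form that is computable in polynomial time.

Call a sequence of steps *faulty* if, for some cell and two consecutive steps, the bit $b'$ in the first differs from the bit $b$ in the second. Then $x\notin L$ if and only if all words of $\mathcal L(\mathcal G_x)$ are faulty.

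Make the terminals of $\mathcal G_x$ internal, and add calls $\langle,c$ and returns $\rangle,r$. The states of $\mathcal A$ are the variables of $\mathcal G_x$, an initial state $\mathit{in}$, a final state $\mathit{out}$, and a state $\mathit{done}$. For productions $X\to YZ$ and $X\to a$, and a new stack symbol $\top$, its transitions are
$$\mathit{in}\xrightarrow{\langle,\top}X_0,\qquad X\xrightarrow{c,Z}Y,\qquad X\xrightarrow{a}\mathit{done},\qquad \mathit{done}\xrightarrow{r,Z}Z,\qquad \mathit{done}\xrightarrow{\rangle,\top}\mathit{out}.$$
Every word of $\mathcal L(\mathcal A)$ has the form $\langle w\rangle$, where $w$ is well matched and contains neither $\langle$ nor $\rangle$. Erasing all calls and returns from $\mathcal L(\mathcal A)$ gives $\mathcal L(\mathcal G_x)$.

The VPA $\mathcal B$ ignores $c$ and $r$, using a dummy stack symbol, and otherwise proceeds as follows.

1. On $\langle$, it guesses a row $i$, pushes it, and stores it in its state.
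2. It chooses a letter $(i,j,b,b')$ in that row and from then on stores only $(j,b')$.
3. It passes exactly one $\#$.
4. It chooses a letter $(i',j,b'',\cdot)$ with $b''\neq b'$ and from then on stores only $i'$.
5. On $\rangle$, it accepts if the popped symbol equals $i'$.

This automaton has $n=O(s)$ states, and it accepts a word of $\mathcal L(\mathcal A)$ exactly when the underlying sequence of steps is faulty. Thus $x\notin L$ if and only if $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$, and $n^2\le C\ell$ for a constant $C$. An inclusion algorithm with $\delta=1/(2C)$ would decide $L$ in time $O(2^\ell)$, a contradiction. □

### 5.4 Relationship to Earlier Lower Bounds

Fernau and Krebs [FK17] excluded time $2^{o(n)}$ for universality of FAs under the Exponential Time Hypothesis. Balun, Masopust and Osička [BMO23] excluded time $O^*(2^{n/(2+\varepsilon)})$ under SETH. Theorem 5.3 closes the remaining gap.

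For VPAs, EXPTIME-hardness and the $2^{\Omega(n^2)}$ blow-up of determinization are due to Alur and Madhusudan [AM04, AM09]. The blow-up constrains only algorithms that determinize. Theorems 5.5 and 5.6 apply to all algorithms, whichever abstraction, quasiorder or simulation relation they use.

## 6 Future Work

Our bounds are asymptotic. The $o(n^2)$ term in Theorem 3.4 comes from the regularity lemma, and a sharper count of tight triples would improve the analysis of VPAIncT without changing the algorithm. For practical use, one would want to generate tight triples on demand.

We have treated finite words only. For Büchi VPAs, each entry of a relation also records whether an accepting state was visited, which gives $3^{n^2}$ abstract values. We leave open whether inclusion is then decidable in time $3^{n^2+o(n^2)}$. We also leave open the exact exponent for the inclusion of a context-free language in the language of an $n$-state FA, where determinization gives $O^*(8^n)$.
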